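# A STABLE EMERGENT UNIVERSE SUPPORTED BY TWO CANONICAL CHIRAL FIELDS IN EINSTEIN AND EINSTEIN–GAUSS–BONNET GRAVITY

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct an exact closed Emergent Universe (EmU) in a chiral cosmological model (CCM) with two fields, neither of them phantom. The construction applies to Einstein–Gauss–Bonnet (EGB) gravity and to four-dimensional general relativity, and includes models in closed form with a positive potential. The fields follow a curved path in the target space. We show that this bending can remove Eddington's instability, and we find the necessary and sufficient condition for the Einstein static state to be stable against all linear perturbations. In Einstein gravity the condition can be met only in four and five dimensions. Under the same condition the whole EmU solution is linearly stable, uniformly in time and in the multipole number. One field is never enough for this. Finally, we prove that an open set of solutions of the nonlinear Friedmann equations stays near the static state for an infinite past and then approaches de Sitter expansion.

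## 1. Introduction

The EmU of Ellis and Maartens [1, 2] replaces the initial singularity by an Einstein static past. Its main classical difficulty is the instability of that state, found by Eddington [3]. Inhomogeneous perturbations can be stable, but the homogeneous mode grows both for an ordinary fluid and for a single rolling scalar field [4, 5, 6]. The initial data of the usual EmU must therefore be tuned exactly.

Chervon, Maharaj, Beesham and Kubasov [7] realised the scale factor of Mukherjee *et al* [8] with chiral fields in $5D$ EGB gravity. Their flat solution has two phantom fields. Their closed and open solutions add a third field, given by a quadrature. Stability is not considered there. The related $4D$ solutions [9] also contain a phantom, and the sequel [10] treats other expansion laws. Positive curvature is known to permit complete cosmologies with one canonical field [2, 11], but it does not stabilise the static state.

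Static states that are stable, at least against homogeneous perturbations, have been obtained by changing the four-dimensional gravitational equations, for example in loop cosmology [12] and in $f(R_{GB})$ gravity [13]. Within general relativity, the closest result known to us is the simple harmonic universe of Graham *et al* [14, 15]. It uses a negative cosmological constant and a phenomenological medium with $-1<w<-1/3$. The authors of [14] ask whether such a stable phase can be followed by inflation.

In the present article we obtain a stable static past and a de Sitter future in a single Lagrangian model with two minimally coupled canonical fields. Compared with [7], the solution has no phantom fields, has one field fewer in the closed case, and is linearly stable. To our knowledge, the stabilisation of the Einstein static universe by a turning two-field trajectory is new even in $4D$ general relativity.

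We use several known tools: reconstruction of the potential from the scale factor [16], the adiabatic and entropy decomposition [17], and turning trajectories on a hyperbolic target, familiar from inflation [18]. The idea of leaving a stable static state as a field rolls off an asymptotic plateau is taken from [12].

Section 2 contains the basic equations and section 3 the exact solution. Linear stability is treated in section 4 and the nonlinear Friedmann dynamics in section 5. Section 6 discusses the mechanism and the limits of the results.

## 2. The Chiral Cosmological Model in EGB Gravity

We work in $n+1\ge4$ dimensions, with unit gravitational constant and the action

$$
S=\int d^{n+1}x\sqrt{-g}\left[\frac R2+\frac{\bar\alpha\,R_{GB}}{2(n-2)(n-3)}-\frac12h_{AB}\,\partial_a\varphi^A\partial^a\varphi^B-V\right]. \tag{1}
$$

For $n=3$ the Gauss–Bonnet term is omitted and $\bar\alpha=0$. The fields are called canonical when $h_{AB}$ is positive definite.

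For a Friedmann–Robertson–Walker (FRW) metric of spatial curvature $\epsilon$, put $\xi=H^2+\epsilon/a^2$, $q=\ddot a/a$ and $\dot\sigma^2=h_{AB}\dot\varphi^A\dot\varphi^B$. The gravitational equations are

$$
\tfrac12n(n-1)(\xi+\bar\alpha\xi^2)=\tfrac12\dot\sigma^2+V,\qquad (n-1)\,\mathcal G\,(\xi-q)=\dot\sigma^2 . \tag{2}
$$

For $n=4$ these are the equations of [7]. Here and below

$$
\mathcal G=1+2\bar\alpha\xi,\qquad \mathcal F=1+\frac{2\bar\alpha}{n-2}\big[(n-4)\xi+2q\big]. \tag{3}
$$

These are the kinetic and gradient coefficients of gravitational waves (compare [19]), and we require both to be positive.

A prime denotes $d/d\eta$, where $\eta$ is conformal time, and $\mathcal H=a'/a$. We introduce

$$
N=(n-1)\mathcal G,\qquad \gamma=(n-2)\frac{\mathcal F}{\mathcal G},\qquad \kappa=\epsilon-a^2\dot H,\qquad X=\sigma'^2 .
$$

The second of Eqs. (2), together with the definitions, gives

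$$
X=N\kappa,\qquad \mathcal H'=\epsilon+\mathcal H^2-\kappa,\qquad N'=-(n-2-\gamma)\mathcal HN . \tag{4}
$$

For two canonical fields with $\sigma'>0$, let $e_\sigma$ and $e_s$ be the unit tangent and normal to the trajectory in the target space. The turn rate $\Omega$ is defined by $De_\sigma/d\eta=\Omega e_s$. The chiral field equations become

$$
\sigma''+(n-1)\mathcal H\sigma'+a^2V_\sigma=0,\qquad a^2V_s=-\Omega\sigma'. \tag{5}
$$

If $K$ is the Gaussian curvature of the target, the entropy mass $M$ is defined by

$$
M^2=a^2V_{;ss}+KX+3\Omega^2 . \tag{6}
$$

Both $\Omega$ and $M$ are thus measured in units of $1/a$.

## 3. Closed EmU with two canonical chiral fields

### 3.1 Restrictions on the scale factor

As in [7, 8], we take $a=A(\beta+e^{\alpha t})^m$ with positive constants. Since $\dot H>0$, Eq. (4) allows $X\ge0$ only if $\epsilon=+1$ and $a^2\dot H\le1$. Flat and open models therefore need a phantom field whenever $\mathcal G>0$, as they do in general relativity [11].

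From now on $\epsilon=1$. We use the initial radius $A\beta^m$ as the unit of length and shift $t$, so that

$$
a=(1+e^{\alpha t})^m=y^{-m},\qquad H=L(1-y),\qquad \kappa=1-m\alpha^2y^{1-2m}(1-y), \tag{7}
$$

where $L=m\alpha$ and $y$ decreases from $1$ to $0$.

For $m>1/2$, $\kappa$ becomes negative at late times. For $m\le1/2$, its infimum is attained at $y=(1-2m)/(2-2m)$. Hence $\inf\kappa>0$ exactly when

$$
m\le\tfrac12,\qquad m\alpha^2(1-2m)^{1-2m}<(2-2m)^{2-2m}, \tag{8}
$$

with the convention $0^0=1$. The non-strict form of (8) is necessary for any number of canonical fields. We now show that (8) is sufficient with two.

### 3.2 The exact solution

Assume (8) and $\bar\alpha\ge0$. Since $0<q<\xi$, we have $1\le\mathcal F\le\mathcal G$. Conformal time ranges over $(-\infty,0)$ after a shift.

Regard $a$, $H$, $\xi$ and $X=N\kappa$ as known functions of $\eta$, and replace their argument by the field $\psi$. With constants $\ell>0$, $\nu$ and $g$, define

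$$
ds_{ts}^2=d\phi^2+X(\psi)\,e^{2\phi/\ell}d\psi^2,\qquad V=V_0+V_1\phi+\tfrac12V_2\phi^2+g\phi^4, \tag{9}
$$

$$
V_0=\tfrac12n(n-1)(\xi+\bar\alpha\xi^2)-\frac{X}{2a^2},\qquad V_1=\frac{X}{\ell a^2},\qquad V_2=(n-1)H^2+\frac{\nu}{a^2}. \tag{10}
$$

The target metric is hyperbolic, with $K=-1/\ell^2$. We claim that

$$
\phi=0,\qquad \psi=\eta,\qquad a=(1+e^{\alpha t})^m \tag{11}
$$

is an exact solution. Equations (2) hold by the definitions of $X$ and $V_0$. The $\phi$ equation reduces to $V_1=\frac12\partial_\phi h_{22}\,\dot\psi^2=X/(\ell a^2)$, which is (10). The $\psi$ equation then follows from the Bianchi identity, because $\dot\psi\neq0$.

On this solution $e_s=-\partial_\phi$, and Eqs. (5) and (6) give

$$
\Omega^2=X/\ell^2,\qquad M^2=(n-1)\mathcal H^2+\nu+2\Omega^2 . \tag{12}
$$

In the infinite past these tend to

$$
\Omega_0^2=\frac{(n-1)(1+2\bar\alpha)}{\ell^2},\qquad M_0^2=\nu+2\Omega_0^2 . \tag{13}
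$$

Any values $\Omega_0^2>0$ and $M_0^2$ can be obtained by choosing $\ell$ and $\nu$.

For $m=1/2$ the model is elementary. Condition (8) reads $L^2<1/2$, and $(1/a)'=-L(1-a^{-2})$ integrates to $a=\coth(-L\eta)$. In (9) and (10) we then have

$$
a^{-2}=z\equiv\tanh^2L\psi,\qquad H=L(1-z),\qquad \xi=z+H^2,\qquad \kappa=1-2L^2(1-z). \tag{14}
$$

Thus $X$, $V_0$, $V_1$ and $V_2$ are polynomials in $z$, and the model is analytic on the whole hyperbolic plane.

For example, take $4D$ general relativity with $L=1/2$, $\ell^2=2/3$ and $\nu=5/2$. Then $z=\tanh^2(\psi/2)$ and

$$
\begin{aligned}
ds_{ts}^2&=d\phi^2+(1+z)\,e^{\sqrt6\,\phi}\,d\psi^2,\\
V&=\tfrac14(1+z)(3+z)+\sqrt{\tfrac32}\,z(1+z)\,\phi+\tfrac14(1+3z+z^2)\,\phi^2+g\phi^4 .
\end{aligned} \tag{15}
$$

The scale factor is $a=\sqrt{1+e^t}$. For $g\ge0$, the inequality $V_2\ge5z/2$ gives

$$
V\ge V_0-\frac{V_1^2}{2V_2}\ge(1+z)\left(\frac34-\frac{7z}{20}\right)\ge\frac25 .
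$$

Every field configuration of this model therefore obeys the dominant energy condition.

## 4. Linear stability

### 4.1 The perturbed EGB system

The Einstein tensor is proportional to $\delta^{acd}_{bef}R^{ef}{}_{cd}$. The Gauss–Bonnet tensor is the analogous contraction of a five-index delta with two curvature tensors. In its variation, one curvature takes the background value, which is $\xi$ on spatial planes and $q$ on planes containing the time direction.

Consequently, each term of the linearised Einstein tensor is multiplied by

$$
1+\frac{4\bar\alpha\,\Sigma}{(n-2)(n-3)},
$$

where $\Sigma$ is the sum of the sectional curvatures of the coordinate planes spanned by the $n-2$ directions outside $\{a,c,d\}$. This factor equals $\mathcal G$ if $\{a,c,d\}$ contains the time direction, and $\mathcal F$ otherwise.

In a frame adapted to the time slices, the $00$ and $0i$ equations are therefore Einstein's, with the geometric side multiplied by $\mathcal G$. The spatial equations are

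$$
\mathcal G\,\delta\big(Q^i_j-Q^k_k\,\delta^i_j\big)+\mathcal F\,\delta\big(C^i_j-\tfrac12C^k_k\,\delta^i_j\big)=\delta T^i_j, \tag{16}
$$

where $Q^i_j=R^{0i}{}_{0j}$ and $C^i_j=R^{ik}{}_{jk}$, with $k$ spatial. We expand in harmonics on the unit sphere, whose metric is $\hat g_{ij}$, and write $\mu=l(l+n-1)$.

**Vector and tensor modes.** The fields produce no vector or tensor stress. The momentum constraint multiplies the vector perturbation of the shift by $\mathcal G(\mu-n)$. It therefore vanishes for $l\ge2$, while the $l=1$ mode is a time-dependent rotation of the coordinates.

For a tensor mode $g_{ij}=a^2(\hat g_{ij}+\tau_{ij})$ with $l\ge2$, we have $2a^2\delta Q=\tau''+\mathcal H\tau'$ and $2a^2\delta C=(n-2)\mathcal H\tau'+\mu\tau$. Equations (16) and (4) give

$$
(a^{n-1}\mathcal G\,\tau')'+a^{n-1}\mathcal F\mu\,\tau=0 . \tag{17}
$$

**Scalar modes with $l\ge2$.** We use the metric

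$$
ds^2=a^2\big[-(1+2\Phi)d\eta^2+(1-2\Psi)\hat g_{ij}dx^idx^j\big]
$$

and write $\delta\varphi=\sigma'\zeta\,e_\sigma+\delta s\,e_s$ and $\Theta=\Psi'+\mathcal H\Phi$. The Gauss and Ricci equations of the slicing give

$$
\begin{aligned}
a^2\delta C^i_j&=(n-2)\nabla^i\nabla_j\Psi+\big[(2n-2-\mu)\Psi-2(n-1)\mathcal H\Theta\big]\delta^i_j,\\
a^2\delta Q^i_j&=-\nabla^i\nabla_j\Phi+\big[(\kappa-1)\Phi-\Theta'-\mathcal H\Theta\big]\delta^i_j .
\end{aligned} \tag{18}
$$

Using (5) in the perturbed energy density, we obtain the Hamiltonian constraint

$$
N\big[(n-\mu)\Psi-n\mathcal H\Theta\big]=X\big[\zeta'-(n-1)\mathcal H\zeta-\Phi\big]-2\Omega\sigma'\delta s . \tag{19}
$$

The momentum constraint and the trace-free part of (16) are

$$
\Theta=\kappa\zeta,\qquad \Phi=\gamma\Psi . \tag{20}
$$

The first of these turns (19) into

$$
\zeta'+\mathcal H\zeta-\Phi=\frac{2\Omega\,\delta s}{\sigma'}-\frac{\mu-n}{\kappa}\Psi . \tag{21}
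$$

The linearised chiral equation, with $D$ the covariant $\eta$ derivative, is

$$
D^2\delta\varphi+(n-1)\mathcal HD\delta\varphi+\mu\,\delta\varphi+KX\delta s\,e_s+a^2\nabla_{\delta\varphi}\nabla V=(\Phi'+n\Psi')\varphi'-2a^2\Phi\nabla V .
$$

Differentiating the second of Eqs. (5) gives

$$
\Omega'+(n-1)\mathcal H\Omega+a^2V_{;\sigma s}=2\Omega\,(\mathcal H-\sigma''/\sigma').
$$

With this identity, the $e_s$ component of the chiral equation becomes

$$
\delta s''+(n-1)\mathcal H\delta s'+(\mu+M^2-4\Omega^2)\delta s+2\Omega\sigma'(\zeta'+\mathcal H\zeta-\Phi)=0 .
$$

Inserting (21), we find

$$
\delta s''+(n-1)\mathcal H\delta s'+(\mu+M^2)\delta s=\frac{2\Omega\sigma'}{\kappa}(\mu-n)\Psi . \tag{22}
$$

Equations (20)–(22) form a closed system. The trace of (16) and the $e_\sigma$ equation follow from them by the spatial and temporal Bianchi identities, respectively.

**The mode $l=0$.** Equation (19) still holds, but Eqs. (20) are no longer field equations. Put $\Delta=N\Theta-X\zeta$. A time shift $T$ changes $\Theta$ by $(\kappa-1)T$ and $\zeta$ by $T$, so it changes $\Delta$ by $-NT$. There is thus a unique gauge in which $\Delta=0$.

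With $b=n-2-\gamma$, the variation of the second of Eqs. (2) is

$$
N\big[\Theta'-(1+b)\mathcal H\Theta+(2+b)\Psi-(\kappa-1)\Phi\big]=2X\zeta'+X'\zeta-2X\Phi-2\Omega\sigma'\delta s .
$$

Subtracting (19) and using (4), we get

$$
\Delta'+(n-1)\mathcal H\Delta+N(\Phi-\gamma\Psi)=0 .
$$

In the gauge $\Delta=0$, the homogeneous equations are therefore equivalent to (20)–(22) with $\mu=0$.

**The mode $l=1$.** The derivation of (22) did not use $\Phi=\gamma\Psi$, so it remains valid. Since $\mu=n$, the gauge invariant $\delta s$ has no source.

The two scalar gauge functions can be used to set $\zeta=\Psi=0$, at the price of a shift $g_{0i}=a^2\partial_iB$. In this gauge $\Theta=\mathcal H\Phi-B$, and the two constraints give

$$
\Phi=-2\Omega\,\delta s/\sigma',\qquad B=\mathcal H\Phi . \tag{23}
$$

The whole dipole perturbation is thus determined by $\delta s$.

**First-order form.** Let $k=|\mu-n|^{1/2}$ and $\varsigma=\operatorname{sign}(\mu-n)$, and define

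$$
Y=\frac{ak\Psi}{\kappa},\qquad Z=ak\zeta,\qquad U=\frac{a\,\delta s}{\sigma'},\qquad P=\frac{(a\,\delta s)'}{\sigma'} .
$$

With $\mathcal M=M^2-(n-1)\mathcal H^2+\kappa-1$, Eqs. (20)–(22) become

$$
\begin{aligned}
Y'&=Z-\big[(\gamma-1)\mathcal H+\kappa'/\kappa\big]Y,\\
Z'&=-(\mu-n-\gamma\kappa)Y+2\Omega kU,\\
U'&=P-(X'/2X)\,U,\\
P'&=-(\mu+\mathcal M)U+2\varsigma\Omega kY-\big[(n-3)\mathcal H+X'/2X\big]P .
\end{aligned} \tag{24}
$$

For $l=1$ we have $Y=Z=0$, and only the last two equations remain.

### 4.2 The static state

Consider a static solution $a=1$ of any canonical two-field CCM, with constant $\Omega=\Omega_0$ and $M^2=M_0^2$. Then $\kappa=1$, and we put

$$
J=n+\gamma=2(n-1)-\frac{4\bar\alpha}{1+2\bar\alpha}>n .
$$

The tensor modes oscillate, and (24) reduces to

$$
Y''+(\mu-J)Y=2\Omega_0kU,\qquad U''+(\mu+M_0^2)U=2\varsigma\Omega_0kY . \tag{25}
$$

For $l=0$ the frequencies satisfy

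$$
\omega^4-(M_0^2-J)\,\omega^2+4n\Omega_0^2-JM_0^2=0 . \tag{26}
$$

All solutions are bounded exactly when the two roots $\omega^2$ are positive and distinct. Indeed, a zero root gives linear growth. So does a positive double root, because the coefficient matrix has the diagonal entry $-J<0$ and must then be a Jordan block. The conditions are therefore $M_0^2>J$ and $JM_0^2<4n\Omega_0^2<(M_0^2+J)^2/4$.

For $l=1$ we have $\omega^2=n+M_0^2$, which is then positive.

For $l\ge2$ the coefficient matrix of (25) is symmetric. It is positive definite exactly when

$$
\frac{\mu-J}{\mu-n}\,(\mu+M_0^2)>4\Omega_0^2 .
$$

Since $J>n$, the left side increases with $\mu$ once it is positive. It is enough to impose this inequality at $l=2$, where $\mu=2n+2$.

**Result 1.** *The static universe is stable against all linear perturbations if and only if*

$$
M_0^2>J,\qquad \frac{JM_0^2}{n}<4\Omega_0^2<\min\left\{\frac{(M_0^2+J)^2}{4n},\ \frac{(2n+2-J)(2n+2+M_0^2)}{n+2}\right\}. \tag{27}
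$$

We next ask when (27) can be satisfied. The first upper bound exceeds the lower bound whenever $M_0^2\ne J$. The difference between the second upper bound and the lower bound decreases with $M_0^2$, because $J>n$. At $M_0^2=J$ this difference equals

$$
\frac{(2n+2)\,[\,2n(n+1)-J^2\,]}{n(n+2)} .
$$

The window (27) is therefore non-empty exactly when $J^2<2n(n+1)$. This has three consequences.

- In Einstein gravity $J=2(n-1)$, and the window exists only in four and five dimensions.
- In $5D$ EGB gravity it exists for every $\bar\alpha\ge0$.
- Since $J>2n-4$, with the infimum approached as $\bar\alpha\to\infty$, a large enough coupling opens it in six, seven and eight dimensions, but in no higher dimension.

In $4D$ general relativity, (27) reads

$$
4<M_0^2<12,\qquad \frac{M_0^2}{3}<\Omega_0^2<\min\left\{\frac{(M_0^2+4)^2}{48},\ \frac{M_0^2+8}{5}\right\}. \tag{28}
$$

The model (15) has $\Omega_0^2=3$ and $M_0^2=17/2$, so it satisfies (28). Its homogeneous frequencies are given by $\omega^2=4$ and $\omega^2=1/2$.

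A $5D$ example is $\bar\alpha=1/2$, $\ell^2=12/7$, $\nu=3$. Here $J=5$, $\Omega_0^2=7/2$ and $M_0^2=10$, and the roots of (26) are $\omega^2=2$ and $\omega^2=3$.

With a single field only $Y$ is present, and the homogeneous mode obeys $Y''=JY$. Two is therefore the smallest number of fields that can give stability.

### 4.3 The emergent solution

We return to the solution (11) and assume (27). By (7), each of $\mathcal G$, $\mathcal F$, $\kappa$ and $X$ is a finite sum of non-negative powers of $y$, and is bounded away from zero. Their logarithmic derivatives are therefore absolutely integrable over $-\infty<\eta<0$. By (12), $\mathcal M=\nu+2\Omega^2+\kappa-1$ is bounded.

For tensor modes, let $E_T=\mathcal G\tau'^2+\mathcal F\mu\tau^2$. Equation (17) and $\mathcal H>0$ give

$$
E_T'\le\big(|\mathcal G'|/\mathcal G+|\mathcal F'|/\mathcal F\big)E_T ,
$$

so $E_T$ can grow only by a fixed factor.

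For scalar modes, let

$$
E=Z^2+P^2+(1+\mu)(Y^2+U^2).
$$

Choose $\eta_*<0$ such that $\gamma\ge1$ for $\eta\ge\eta_*$. This is possible because $\gamma\equiv1$ for $n=3$, while $\gamma\to n-2\ge2$ at late times for $n\ge4$. Below, $c$ denotes constants independent of $l$ and of time.

*Early times, $\eta\le\eta_*$.* The static system (25) has a conserved positive definite quadratic form $E_0$. For $l\ge1$ it is

$$
E_0=Z^2+P^2+(\mu-J)Y^2+(\mu+M_0^2)U^2-4\Omega_0kYU .
$$

For $l=0$ we take the sum of the positive oscillator energies of the two normal modes. Since $k=O(\sqrt\mu)$, the ratio $E_0/E$ tends uniformly to $1$ as $l\to\infty$. Hence $c^{-1}E\le E_0\le cE$ for all $l$.

The system (24) differs from its static limit through the coefficients

$$
\mathcal H,\quad \kappa'/\kappa,\quad X'/X,\quad \gamma\kappa-(J-n),\quad \Omega-\Omega_0,\quad \mathcal M-M_0^2 .
$$

All of them are $O(e^{\alpha\eta})$. None multiplies $\mu$, and $\Omega-\Omega_0$ multiplies only $k\le c\sqrt{1+\mu}$. It follows that $|E_0'|\le c\,e^{\alpha\eta}E_0$, and the coefficient is integrable on $(-\infty,\eta_*]$.

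*Late times, $\eta_*\le\eta<0$.* From (24),

$$
\begin{aligned}
\tfrac12E'={}&(1+n+\gamma\kappa)YZ+(1-\mathcal M)UP+2\Omega k\,(ZU+\varsigma PY)\\
&-\frac{\kappa'}{\kappa}(1+\mu)Y^2-\frac{X'}{2X}\big[P^2+(1+\mu)U^2\big]\\
&-\mathcal H\big[(\gamma-1)(1+\mu)Y^2+(n-3)P^2\big].
\end{aligned}
$$

The last line is non-positive. Hence $E'\le c\,(1+|\kappa'|+|X'|)E$, and the coefficient is integrable on this finite interval.

Gronwall's inequality in the two regions now bounds the growth of $E$ by a fixed factor.

Conversely, suppose such a bound holds for all starting times. Over an interval of fixed length receding to $\eta=-\infty$, the propagator of (24) converges to that of (25). The static propagator then obeys the same bound, and Result 1 gives (27).

**Result 2.** *Let (8) hold and $\bar\alpha\ge0$. Then (11) is an exact solution of the model (9), (10). There is a constant $c$ such that*

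$$
E(\eta_2)\le c\,E(\eta_1),\qquad E_T(\eta_2)\le c\,E_T(\eta_1)
$$

*for every mode and all $\eta_1\le\eta_2<0$, if and only if the values (13) satisfy (27).*

Because $c$ does not depend on $l$, the estimate extends by summation to Sobolev norms of arbitrary perturbations. The quantities $\Phi$, $\Psi$, $\zeta$ and $\delta s$ decay at least as $1/a$. The tensor modes stay bounded, and so does the dipole shift $B=-2\Omega HU$ of (23). Homogeneous anisotropic perturbations, such as the Bianchi IX modes discussed in [5], are included by the completeness of the harmonics.

## 5. An open set of emergent universes

We now consider the nonlinear FRW equations of the analytic model with $m=1/2$. We assume $\bar\alpha\ge0$, (8) and (27). We also assume that the frequencies $\omega_1,\omega_2>0$ of (26) satisfy

$$
\omega_1/\omega_2\notin\{\tfrac13,\tfrac12,1,2,3\}. \tag{29}
$$

Both examples of section 4.2 satisfy (29).

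### 5.1 The past

The FRW equations are Hamilton's equations on the constraint surface

$$
\frac{p_\phi^2+p_\psi^2/h_{22}}{2a^n}+a^nV-\tfrac12n(n-1)a^n(\xi+\bar\alpha\xi^2)=0,
$$

where $\dot a$ is expressed through

$$
p_a=-n(n-1)a^{n-2}\int_0^{\dot a}\left[1+\frac{2\bar\alpha(1+v^2)}{a^2}\right]dv .
$$

Near the static state $\dot\psi$ is close to $1$. We can therefore take $\psi$ as time and solve the constraint for the Hamiltonian $\mathsf H=-p_\psi$. It is analytic in $z$ and in $x=(a-1,p_a,\phi,p_\phi)$. Since $z=1+O(e^{2L\psi})$, the equations near $x=0$ take the form

$$
\frac{dx}{d\psi}=f(x)+O(e^{2L\psi}). \tag{30}
$$

Here $f$ is the autonomous Hamiltonian vector field at $z=1$. Its equilibrium $x=0$ is the static state, with frequencies $\omega_1$ and $\omega_2$.

We use Arnold's stability theorem [20] in the following form. Suppose an analytic Hamiltonian with two degrees of freedom has an elliptic equilibrium obeying (29). Write its Birkhoff normal form as

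$$
\pm\omega_1I_1\pm\omega_2I_2+\mathsf H_4(I_1,I_2)+O(|x|^5),
$$

where $\mathsf H_4$ is quadratic in the actions. If $\mathsf H_4(\omega_2,\omega_1)\neq0$, the equilibrium is Lyapunov stable in both directions of time. When the two signs agree, stability already follows from conservation of $\mathsf H$.

The term $g\phi^4$ in the potential changes $\mathsf H$ by $g\phi^4+O(|x|^5)$. It leaves the quadratic and cubic terms unchanged. It therefore adds to $\mathsf H_4$ the quantity $g\langle\phi^4\rangle$, averaged over the torus of the linear flow with actions $I_1,I_2$. This average is strictly positive when both actions are positive. Thus $\mathsf H_4(\omega_2,\omega_1)$ is an affine function of $g$ with non-zero slope. The equilibrium of $f$ is stable for every $g$, with at most one exception, which we exclude.

It remains to include the last term of (30). Choose a Euclidean norm preserved by the linear flow. Cut off the nonlinear part of $f$ outside a small ball $|x|\le r$, so that its Lipschitz constant is at most $L$. The resulting flow $F_u$ obeys $\|DF_u\|\le e^{L|u|}$. Cut off the last term of (30) in the same way, so that it is bounded everywhere by $c\,e^{2L\psi}$.

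For a solution $x$ of the cut-off system and $u\le\psi$,

$$
\left|\frac{d}{du}F_{\psi-u}\big(x(u)\big)\right|\le c\,e^{L(\psi-u)}e^{2Lu}.
$$

The right side is integrable as $u\to-\infty$. Hence the limit $\bar x(\psi)=\lim_{u\to-\infty}F_{\psi-u}(x(u))$ exists. It is an orbit of $F$, and

$$
|x(\psi)-\bar x(\psi)|\le (c/L)\,e^{2L\psi}. \tag{31}
$$

Fix $0<\varepsilon<r$. By stability, there is $0<\delta<\varepsilon$ such that orbits of $f$ passing within $\delta$ of the origin always stay within $\varepsilon/2$ of it. Choose $\psi_0$ so negative that, at $\psi_0$, both the right side of (31) and the norm of the exact solution (11) are less than $\delta/2$.

If $|x(\psi_0)|<\delta/2$, then $|\bar x(\psi_0)|<\delta$. By (31), $|x(\psi)|<\varepsilon$ for all $\psi\le\psi_0$. The cut-offs are never used, so $x$ solves the original equations. Since $\dot\psi$ stays close to $1$, the solution extends to $t=-\infty$.

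### 5.2 The future

At late times we use the variables $(1/a,\phi,\dot\phi,\psi,\dot\psi)$, with $H>0$ determined by the Friedmann equation. Their origin is a fixed point, namely de Sitter expansion with $H=L$.

From (10) and (14), $dV_0/dz=(n-1)X/2$ at $z=0$. At the fixed point, therefore,

$$
V_{,\phi\phi}=\frac{V_{,\psi\psi}}{h_{22}}=(n-1)L^2,\qquad V_{,\phi\psi}=0 .
$$

Each field obeys the linearised equation $\ddot\chi+nL\dot\chi+(n-1)L^2\chi=0$, whose exponents are $-L$ and $-(n-1)L$. The variable $1/a$ has exponent $-L$. The fixed point is thus a sink. Its basin of attraction is open and contains the solution (11).

We intersect this basin with the open set found in section 5.1. For every solution in the intersection, $a$ is bounded below by a positive constant on $-\infty<t<\infty$. The integrals $\int a\,dt$ and $\int(1+p^2/a^2)^{-1/2}dt$, with $p$ the comoving momentum, then diverge at both ends. Null and timelike geodesics are therefore complete.

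**Result 3.** *Under the assumptions of this section, for every $g$ with at most one exception and every $\varepsilon>0$, the solution (11) has an open neighbourhood of FRW initial data with the following properties. Each solution is causally geodesically complete, stays within $\varepsilon$ of the static state throughout an infinite past, and tends to de Sitter expansion in the future.*

## 6. Discussion

We have determined when the scale factor of [7, 8] can be supported without phantom fields. Apart from the borderline case of (8), this happens exactly when the universe is closed and (8) holds. In $5D$ EGB gravity with $\bar\alpha\ge0$, and in $4D$ general relativity, every such history has a linearly stable realisation with two fields. For $m=1/2$ the model is elementary, and an open set of FRW data has the emergent behaviour.

The mechanism can be read from (27). Without gravity, long waves on a turning trajectory have squared sound speed $1-4\Omega_0^2/M_0^2$. The lower bound in (27) makes this smaller than $-\gamma/n$, which is $-1/3$ in four dimensions. This is what reverses Eddington's instability. In infinite space a negative value leads to the known instability of a rotating condensate [21]. That instability affects only a finite band of long wavelengths, and the second upper bound in (27) ensures that no inhomogeneous mode of the sphere is unstable. The finite size of the sphere removes the Jeans instability of a fluid in the same way [4, 5].

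The results have the following limits. Result 2 is linear and concerns the exact solution, while Result 3 is nonlinear but restricted to FRW symmetry. We have not proved nonlinear stability without symmetry, and the oscillating solutions of section 5 may undergo parametric resonance in inhomogeneous modes. Quantum decay of the static phase [22] is not addressed. As in [7], the potential is reconstructed from the scale factor and the final de Sitter stage does not end. A realistic model would have to modify the potential at late times to allow reheating.

## References

[1] G. F. R. Ellis and R. Maartens, Class. Quantum Grav. **21**, 223 (2004).

[2] G. F. R. Ellis, J. Murugan and C. G. Tsagas, Class. Quantum Grav. **21**, 233 (2004).

[3] A. S. Eddington, Mon. Not. R. Astron. Soc. **90**, 668 (1930).

[4] E. R. Harrison, Rev. Mod. Phys. **39**, 862 (1967); G. W. Gibbons, Nucl. Phys. B **292**, 784 (1987).

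[5] J. D. Barrow, G. F. R. Ellis, R. Maartens and C. G. Tsagas, Class. Quantum Grav. **20**, L155 (2003).

[6] H. Noh, J. Hwang and J. D. Barrow, arXiv:2003.14108.

[7] S. V. Chervon, S. D. Maharaj, A. Beesham and A. S. Kubasov, Grav. Cosmol. **20**, 176 (2014), arXiv:1405.7219.

[8] S. Mukherjee, B. C. Paul, N. K. Dadhich, S. D. Maharaj and A. Beesham, Class. Quantum Grav. **23**, 6927 (2006).

[9] A. Beesham, S. V. Chervon, S. D. Maharaj and A. S. Kubasov, arXiv:1312.1770 and arXiv:1312.0795.

[10] S. D. Maharaj, A. Beesham, S. V. Chervon and A. S. Kubasov, arXiv:1704.05632.

[11] N. L. Burwig and D. A. Easson, arXiv:2605.18965.

[12] D. J. Mulryne, R. Tavakol, J. E. Lidsey and G. F. R. Ellis, Phys. Rev. D **71**, 123512 (2005).

[13] C. G. Böhmer and F. S. N. Lobo, arXiv:0902.2982.

[14] P. W. Graham, B. Horn, S. Kachru, S. Rajendran and G. Torroba, arXiv:1109.0282.

[15] P. W. Graham, B. Horn, S. Rajendran and G. Torroba, arXiv:1405.0282.

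[16] G. F. R. Ellis and M. S. Madsen, Class. Quantum Grav. **8**, 667 (1991).

[17] C. Gordon, D. Wands, B. A. Bassett and R. Maartens, Phys. Rev. D **63**, 023506 (2001); S. Groot Nibbelink and B. J. W. van Tent, Class. Quantum Grav. **19**, 613 (2002).

[18] A. R. Brown, Phys. Rev. Lett. **121**, 251601 (2018); S. Garcia-Saenz, S. Renaux-Petel and J. Ronayne, JCAP **07**, 057 (2018).

[19] G. Papallo and H. S. Reall, arXiv:1705.04370.

[20] V. I. Arnold, Soviet Math. Dokl. **2**, 247 (1961); K. R. Meyer and D. S. Schmidt, J. Differential Equations **62**, 222 (1986).

[21] L. A. Boyle, R. R. Caldwell and M. Kamionkowski, Phys. Lett. B **545**, 17 (2002).

[22] A. T. Mithani and A. Vilenkin, JCAP **01**, 028 (2012); A. Aguirre and J. Kehayias, arXiv:1306.3232.
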